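\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\ov}{\overline}
\newcommand{\alg}{{\rm alg}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Griff}{Griff}
\DeclareMathOperator{\MU}{MU}
\DeclareMathOperator{\MGL}{MGL}
\DeclareMathOperator{\Fil}{Fil}
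\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Frobenius cycles and finite generation in algebraic cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that finite generation of Chow groups in arithmetic forces infinite generation in geometry. Let $X$ be an irregular smooth projective variety over $\ov\Q$, for instance any curve of positive genus, and let $\ell$ be any prime. We prove that either $X^4$ has infinite motivic cohomology modulo $\ell$, or an integral model of $X^4$ has an infinite Chow group modulo $\ell$, which would contradict the motivic Bass conjecture. The same holds whenever the global Galois group moves the $\ell$-adic Hodge--Tate filtration of $X$.

We also answer the question of Krishna and Park on the finite generation of Griffiths groups of cobordism cycles.
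\end{abstract}

\maketitle

\section{Introduction}

Krishna and Park \cite{KP} constructed a quotient $\Omega^*_\alg$ of the algebraic cobordism of Levine and Morel \cite{LM} by imposing algebraic equivalence. For a smooth complex variety it maps to complex cobordism, which is finitely generated over the Lazard ring $\LL$. They proved that $\Omega^*_\alg$ shares this finiteness in dimension at most two, and that algebraic and even complex cobordism of curves agree modulo every integer. By the theorem of Clemens \cite{Clemens}, finite generation fails for some threefolds.

It is now known that finiteness also fails with finite coefficients. Starting from the work of Bloch and Esnault \cite{BE}, infinite Chow groups modulo $\ell$ were found by Schoen \cite{Schoen}, Rosenschon--Srinivas \cite{RS}, Totaro \cite{Totaro2} and Scavia \cite{Scavia}. Related results on torsion and on higher Chow groups are due to Schreieder \cite{Schreieder} and Alexandrou--Zhou \cite{AZ}; see \cite{CTS} for a recent account. These examples rest on special varieties, such as abelian threefolds, on which infinitely many interesting cycles can be written down.

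One would like to know whether infinite generation is peculiar to such varieties or is the rule. The main result of this paper says that it is the rule over $\ov\Q$, after passing to a fourth power, unless a basic conjecture of arithmetic geometry is false. This is the \emph{motivic Bass conjecture} (see \cite{Kahn}), which predicts in particular that the Chow groups of a regular scheme of finite type over $\Z$ are finitely generated.

We call a variety over $\ov\Q$ \emph{$\ell$-noncentral} if the Galois group of some number field of definition does not preserve the Hodge--Tate filtration on its $\ell$-adic cohomology (Definition~\ref{def:noncentral}). This holds as soon as the cohomology has an absolutely irreducible subquotient with two distinct Hodge--Tate weights.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth connected projective variety over $\ov\Q$ and let $\ell$ be a prime. Suppose that we are in one of the following cases.

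\emph{(a)} $H^1(X,\cO_X)\neq0$. In this case put $n=2$.

\emph{(b)} $X$ is $\ell$-noncentral. In this case put $n=2\dim X$.

\noindent Then $X$ has a smooth projective model $\cX$ over a ring of $S$-integers in a number field such that at least one of the groups
\[
\CH^{n+1}(\cX^4)/\ell,\qquad \CH^{n+1}(X^4,1;\Z/\ell)
\]
is infinite. Here $\cX^4$ denotes the fiber power over the base ring.
\end{theorem}

No hypothesis is made on the reduction of $X$ at $\ell$, and $X$ is not assumed to be general in any family.

\begin{corollary}\label{cor:main}
Assume the motivic Bass conjecture. Let $X$ and $\ell$ be as in Theorem~\ref{thm:main} and put $Y=X^4_\C$.

\emph{(1)} For some $i,j$, the map $\MGL^{i,j}(Y;\Z/\ell)\to\MU^i(Y(\C);\Z/\ell)$ from higher algebraic cobordism to complex cobordism has infinite kernel.

\emph{(2)} Some Lawson homology group of $Y$ is not finitely generated.

\emph{(3)} In case \emph{(a)}, the unramified cohomology $H^4_{\rm nr}(Y,\Z/\ell)$ is infinite. This applies to every curve of positive genus and every nonzero abelian variety over $\ov\Q$, and to every prime $\ell$.
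\end{corollary}

Our second result concerns $\Omega^*_\alg$ itself. The \emph{Griffiths group of cobordism cycles} is
\[
\Griff^*_\Omega(X)=\ker\big(\Omega^*_\alg(X)\to\MU^{2*}(X(\C))\big).
\]
Krishna and Park asked in \cite[Question~9.12]{KP} whether its finite generation is equivalent to that of the classical Griffiths group, and whether it can fail. Both answers are affirmative.

\begin{theorem}\label{thm:griff}
Let $X$ be a smooth quasi-projective complex variety.

\emph{(1)} The natural map $\Griff^*_\Omega(X)\otimes_\LL\Z\to\Griff^*(X)$ has finite kernel and finite cokernel.

\emph{(2)} The $\LL$-module $\Griff^*_\Omega(X)$ is finitely generated if and only if the group $\Griff^*(X)$ is finitely generated.

\emph{(3)} For a very general quintic threefold, $\Griff^*_\Omega(X)$ is not finitely generated.
\end{theorem}

We state the limits of these results. Theorems~\ref{thm:main} and \ref{thm:griff} are unconditional. We cannot decide which group in Theorem~\ref{thm:main} is infinite, so Corollary~\ref{cor:main} is conditional. Its infinite groups belong to the higher theory, and we do not claim that $\Omega^*_\alg(Y)$ itself is infinitely generated. Nor do we settle the deepest question of \cite{KP}, the rational smash-nilpotence of homologically trivial cobordism cycles; see \cite{BP} for its relation to Voevodsky's conjecture.

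The idea of the proof of Theorem~\ref{thm:main} is as follows. A variety may have few visible cycles, but each of its reductions carries the graph of Frobenius. If the vertical cycles so obtained span a finite group modulo $\ell^k$, the relations among them are higher Chow cycles on the generic fiber. We show that these relations give rise to cohomology classes ramified at infinitely many primes. The point is that the external square of a suitable Frobenius graph is, by Hodge--Tate theory, two steps away from being algebraic in characteristic zero.

Each ingredient has an antecedent. Frobenius graphs occur as boundaries of higher Chow cycles in the work of Mildenhall \cite{Mildenhall} and Flach \cite{Flach}. The use of $p$-adic Hodge theory to bound coniveau with finite coefficients is due to Bloch and Esnault \cite{BE} in the ordinary case, and a prismatic version is in \cite{FKW}. Proposition~\ref{prop:HT} is a variant of these results. Proving infinite generation through ramification goes back to Clemens \cite{Clemens} and Nori \cite{Nori}, and is the method of \cite{Schoen,Totaro2}.

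The paper is arranged as follows. In \S\ref{sec:prelim} we collect facts on motivic cohomology. In \S\ref{sec:HT} we compare motivic weight with the Hodge--Tate filtration. In \S\ref{sec:vertical} we prove a criterion for infinite generation in terms of vertical cycles. We apply it to Frobenius cycles in \S\ref{sec:frob}, where Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are proved. Theorem~\ref{thm:griff} is proved in \S\ref{sec:griff}, which can be read independently.

\section{Motivic cohomology with finite coefficients}\label{sec:prelim}

Let $Y$ be a smooth quasi-projective variety over a field of characteristic zero and let $m\ge1$. We write
\[
H^i_M(Y,\Z/m(j))=\CH^j(Y,2j-i;\Z/m),
\]
and we write $H^i(Y,\Z/m(j))$ for \'etale cohomology with coefficients in $\mu_m^{\otimes j}$.

\subsection{Supports}
A motivic class is represented by a cycle of codimension $j$ on $Y\times\Delta^{2j-i}$. Projecting its support to $Y$ gives the following.

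\begin{lemma}\label{lem:support}
Every class in $H^i_M(Y,\Z/m(j))$ vanishes outside a closed subset of codimension at least $i-j$.
\end{lemma}

\subsection{Comparison with \'etale cohomology}
Let $\epsilon\colon Y_{\text{\'et}}\to Y_{\rm Zar}$ be the change of topology. By the Beilinson--Lichtenbaum theorem \cite{Voevodsky}, the motivic complex $\Z/m(j)$ is $\tau_{\le j}R\epsilon_*\mu_m^{\otimes j}$. Fix $n\geq 1$ and put
\[
R_m(Y)=H^{2n}\big(Y_{\rm Zar},\tau_{\ge n+2}R\epsilon_*\mu_m^{\otimes(n+1)}\big).
\]
With coefficients $\Z/m(n+1)$ throughout, there is an exact sequence
\begin{equation}\label{eq:BL}
H^{2n}_M(Y)\to H^{2n}(Y)\xrightarrow{\,e\,}R_m(Y)\to H^{2n+1}_M(Y)\to H^{2n+1}(Y).
\end{equation}
For $n=2$ we have $R_m(Y)=H^4_{\rm nr}(Y,\Z/m(3))$.

\begin{lemma}\label{lem:purity}
If $Z\subset Y$ is closed of codimension at least $n$, then $R_m(Y)\to R_m(Y\setminus Z)$ is bijective.
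\end{lemma}

\begin{proof}
The Gersten resolution \cite{BO} of $\mathcal H^q=R^q\epsilon_*\mu_m^{\otimes(n+1)}$ gives $H^p_Z(Y,\mathcal H^q)=0$ for $p<n$. Only the sheaves with $q\ge n+2$ occur in the complex defining $R_m$. Its cohomology with supports in $Z$ therefore vanishes in degrees at most $2n+1$.
\end{proof}

\subsection{Vertical cycles}
Let $K$ be a number field, $S\subset\Spec\cO_K[1/m]$ a dense open subscheme, and $\cY\to S$ a smooth projective morphism with generic fiber $Y$. The localization theorem \cite{Levine} gives an exact sequence
\begin{equation}\label{eq:loc}
H^{2n+1}_M(Y,\Z/m(n+1))\xrightarrow{(\partial_v)}\bigoplus_{v}\CH^n(Y_v)/m\to\CH^{n+1}(\cY)/m,
\end{equation}
where $v$ runs over the closed points of $S$. Under the cycle maps, $\partial_v$ corresponds up to sign to the residue in \'etale cohomology (see \cite{Geisser}).

\section{Motivic weight and the Hodge--Tate filtration}\label{sec:HT}

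\subsection{The filtration}
Let $C$ be the completion of $\ov\Q_\ell$. Let $V$ be a Hodge--Tate representation of an open subgroup of $\Gal(\ov\Q_\ell/\Q_\ell)$. There is a canonical grading $V\otimes C=\bigoplus_iV[i]$, in which $V[i]$ is a sum of copies of $C(-i)$. It is compatible with morphisms, tensor products and duals, and it does not change when the subgroup is shrunk. We set
\[
\Fil_sV=\bigoplus_{i\le s}V[i].
\]
For $Y$ smooth and projective, the piece of degree $i$ of $H^r(Y,\Q_\ell)$ is $H^{r-i}(Y,\Omega^i)\otimes C(-i)$. We use two formal consequences of the definition:

\begin{itemize}
\item[(F1)] An endomorphism of $V$ preserves the filtration if and only if it lies in $\Fil_0\End(V)$.
\item[(F2)] If $a\notin\Fil_0V$, then $a\otimes a\notin\Fil_1(V\otimes V)$.
\end{itemize}

For (F2), take the tensor square of the highest nonzero component of $a$.

\begin{definition}\label{def:noncentral}
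A smooth projective variety $X$ over $\ov\Q$ is \emph{$\ell$-noncentral} if there are a model over a number field $K$ and an embedding $\ov\Q\subset\ov\Q_\ell$ such that the $C$-linear action of $G_K=\Gal(\ov\Q/K)$ on $H^*(X,\Q_\ell)\otimes C$ does not preserve $\Fil_\bullet$.
\end{definition}

If $G_K$ preserves the filtration on a representation, it preserves the filtration on every subquotient. This gives the sufficient condition stated in the introduction.

\subsection{Limits of motivic classes}

\begin{proposition}\label{prop:HT}
Let $Y$ be a smooth connected projective variety over $\ov\Q_\ell$, let $j\geq0$, and let $a\in H^r(Y,\Z_\ell(j))$. Suppose that for every $k$ the reduction of $a$ modulo $\ell^k$ comes from $H^r_M(Y,\Z/\ell^k(j))$. Then $a\in\Fil_0H^r(Y,\Q_\ell(j))$.
\end{proposition}

\begin{proof}
Choose a basis of $\Z_\ell(1)$ and regard $a$ as a class in $H^r(Y,\Z_\ell)$. We must show that $a\in\Fil_jH^r(Y,\Q_\ell)$. We may assume $j<r$.

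Pull-back along an alteration preserves the hypothesis, and it is injective and graded on $H^r(Y,\Q_\ell)\otimes C$. By \cite[Theorem~6.5]{deJong} we may thus assume that $Y$ has a projective strictly semistable model over the integers of a finite extension of $\Q_\ell$. Let $\fY$ be the $\ell$-adic completion of its base change to $\cO_C$. Let $\nu$ be the projection from the pro-\'etale site of the generic fiber to $\fY_{\text{\'et}}$, and put $\cK=R\nu_*\widehat\cO^+$. We use three known facts.

\begin{itemize}
\item[(i)] $H^r(\fY,\cK)[1/\ell]=H^r(Y,\Q_\ell)\otimes C$, by \cite[Theorem~5.1]{Scholze}.
\item[(ii)] The cohomology sheaves of $L\eta_{\zeta_\ell-1}\cK$ are the vector bundles $\omega^i=\Omega^i_{\fY,\log}\{-i\}$, by \cite[Theorem~4.11]{CK}. Hence \cite[Lemma~6.4]{BMS} gives exact sequences
\[
0\to T^i\to\mathcal H^i(\cK)\to\omega^i\to0,\qquad \ell T^i=0.
\]
\item[(iii)] There are maps in both directions between $\tau_{\le r}\cK$ and $\tau_{\le r}L\eta_{\zeta_\ell-1}\cK$ whose composites are multiplication by $(\zeta_\ell-1)^r$, by \cite[Lemma~6.9]{BMS}.
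\end{itemize}

After inverting $\ell$, the truncations of $\cK$ give the Hodge--Tate spectral sequence. Thus the image of $H^r(\fY,\tau_{\le j}\cK)[1/\ell]$ under (i) is $\Fil_j$. Put $\cQ=\tau_{>j}\cK$ and let $b\in H^r(\fY,\cQ)$ be the image of $a$. It suffices to show that $b$ is torsion.

\emph{Step 1: $\ell^{r+1}b$ is divisible by every power of $\ell$.} Fix $k$. By Lemma~\ref{lem:support}, $a$ modulo $\ell^k$ vanishes outside a closed subset $Z\subset Y$ of codimension at least $r-j$. Let $Z_0$ be the special fiber of the closure of $Z$. It has codimension at least $r-j$ in the special fiber of $\fY$, and the generic fiber of $\fY\setminus Z_0$ does not meet $Z$. Hence the reduction of $b$ lifts to
\[
H^r_{Z_0}(\fY,\cQ\otimes^L\Z/\ell^k).
\]
By (ii), this group has a finite filtration whose graded pieces are subquotients of
\[
H^{r-i}_{Z_0}(\fY,\omega^i/\ell^k)\quad\text{and}\quad H^{r-i}_{Z_0}(\fY,T^i\otimes^L\Z/\ell^k),\qquad j<i\le r+1.
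\]
The groups of the first kind vanish. Indeed, $r-i<r-j$, and $\fY\otimes\Z/\ell^k$, together with $Z_0$ and $\omega^i/\ell^k$, comes by flat base change from a noetherian Cohen--Macaulay scheme. The groups of the second kind are killed by $\ell$. So $\ell^{r+1}b\in\ell^kH^r(\fY,\cQ)$.

\emph{Step 2: $b$ is torsion.} Put $M=H^r(\fY,\tau_{>j}\tau_{\le r}L\eta_{\zeta_\ell-1}\cK)$. Each $R\Gamma(\fY,\omega^i)$ is a perfect complex over the valuation ring $\cO_C$. So $M$ is finitely presented, and therefore $\bigcap_k\ell^kM=0$. By (iii), multiplication by $(\zeta_\ell-1)^r$ on $H^r(\fY,\cQ)$ factors through $M$. By Step~1 it kills $\ell^{r+1}b$.
\end{proof}

\section{Vertical cycles and ramification}\label{sec:vertical}

Let $K$ be a number field and let $S\subset\Spec\cO_K[1/\ell]$ be dense and open. Let $\cY\to S$ be smooth and projective with geometrically connected fibers. Write $Y$ for the generic fiber and $\ov Y=Y_{\ov\Q}$. Fix an embedding $\ov\Q\subset\ov\Q_\ell$.

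Given a place of $\ov\Q$ above a closed point $v\in S$, smooth and proper base change identifies the cohomology of the geometric fiber at $v$ with that of $\ov Y$. A cycle $z\in\CH^n(Y_v)$ then has a class $[z]\in H^{2n}(\ov Y,\Z_\ell(n))$.

\begin{theorem}\label{thm:criterion}
Let $v_1,v_2,\dots$ be distinct closed points of $S$, each with a place of $\ov\Q$ above it, and let $z_i\in\CH^n(Y_{v_i})$. Suppose that the classes $[z_i]$ converge in $H^{2n}(\ov Y,\Q_\ell(n))$ to an element outside $\Fil_1$. Then at least one of the groups
\[
\CH^{n+1}(\cY)/\ell,\qquad H^{2n+1}_M(\ov Y,\Z/\ell(n+1))
\]
is infinite.
\end{theorem}

\begin{proof}
We assume that the first group is finite and show that the second is infinite. We pass to subsequences and renumber without further comment.

\emph{Step 1: the choice of coefficients.} By compactness we may assume that the $[z_i]$ converge in $H^{2n}(\ov Y,\Z_\ell(n))$, say to $a$. Let $\zeta$ be a basis of $\Z_\ell(1)$. Since $a\notin\Fil_1$, the class $a\otimes\zeta\in H^{2n}(\ov Y,\Z_\ell(n+1))$ is not in $\Fil_0$. By Proposition~\ref{prop:HT} and \eqref{eq:BL}, there is $m=\ell^k$ such that
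\begin{equation}\label{eq:nonzero}
e(a\otimes\zeta)\ne0\quad\text{in }R_m(\ov Y).
\end{equation}
We may assume that $[z_i]\equiv a$ modulo $m$ for all $i$. Cohomology now has coefficients $\Z/m(n+1)$ unless otherwise indicated.

\emph{Step 2: relations among the vertical cycles.} The group $\CH^{n+1}(\cY)/m$ is finite, so we may assume that all the $z_i$ have the same image in it. By \eqref{eq:loc}, for $i\ge2$ there is $\kappa'_i\in H^{2n+1}_M(Y)$ with boundary $z_i-z_1$. The group $H^{2n+1}(\ov Y)$ is also finite, so we may assume that all the $\kappa'_i$ have the same image there. For $i\ge3$, the class $\kappa_i=\kappa'_i-\kappa'_2$ then satisfies
\begin{equation}\label{eq:kappa}
\partial_{v_i}\kappa_i=z_i,\qquad \kappa_i\mapsto0\ \text{ in }H^{2n+1}(\ov Y).
\end{equation}

\emph{Step 3: inertia at $v_i$ acts nontrivially on $R_m(\ov Y)$.} Fix $i\ge3$. Let $I\subset G_K$ be the inertia group of the chosen place, and let $L$ be its fixed field. Thus $L$ is the fraction field of the strict henselization of $S$ at $v_i$. Since $I$ has $\ell$-cohomological dimension one, every open $U\subset Y_L$ gives an exact sequence
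\begin{equation}\label{eq:HS}
0\to H^1(I,H^{2n}(\ov U))\to H^{2n+1}(U)\to H^{2n+1}(\ov U)^I\to0,
\end{equation}
and these sequences are compatible with restriction.

Let $t\colon I\to\mu_m$ be the Kummer character of a uniformizer. It is surjective. The group $I$ acts trivially on $H^{2n}(\ov Y)$. So for $U=Y_L$, each element of the left term of \eqref{eq:HS} is a homomorphism $\sigma\mapsto c\otimes t(\sigma)$ with $c\in H^{2n}(\ov Y,\Z/m(n))$, and its residue is $\pm c$. By \eqref{eq:kappa}, the \'etale class of $\kappa_i$ on $Y_L$ is therefore the cocycle $\sigma\mapsto\pm a\otimes t(\sigma)$.

By Lemma~\ref{lem:support}, $\kappa_i$ vanishes on an open set $U=Y_L\setminus Z$, where $Z$ has codimension at least $n$. By \eqref{eq:HS} the cocycle becomes a coboundary on $\ov U$. So there is $y\in H^{2n}(\ov U)$ with
\[
\sigma y-y=(a\otimes t(\sigma))|_{\ov U}\qquad(\sigma\in I).
\]
Lemma~\ref{lem:purity} gives an $I$-equivariant identification $R_m(\ov U)=R_m(\ov Y)$. Choose $\sigma$ with $t(\sigma)=\zeta$ modulo $m$. Then
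\[
\sigma e(y)-e(y)=e(a\otimes\zeta)\ne0
\]
by \eqref{eq:nonzero}.

\emph{Step 4: conclusion.} The group $R_m(\ov Y)$ is the colimit of the groups $R_m(Y_{K'})$ over finite extensions $K'/K$, so it is a discrete $G_K$-module. If it were finite, the action would factor through a finite extension of $K$, and would be ramified at only finitely many primes. This contradicts Step~3.

By \eqref{eq:BL} and the finiteness of \'etale cohomology, $H^{2n+1}_M(\ov Y,\Z/\ell^k(n+1))$ is infinite. The coefficient sequences $0\to\Z/\ell\to\Z/\ell^s\to\Z/\ell^{s-1}\to0$ show that $H^{2n+1}_M(\ov Y,\Z/\ell(n+1))$ is infinite as well.
\end{proof}

\begin{remark}
A limit outside $\Fil_0$ would only show that $a$ is not algebraic modulo some $m$. The argument needs the stronger statement \eqref{eq:nonzero}, because Lemma~\ref{lem:purity} uses the truncation in degrees $\geq n+2$. This is why we take external squares below, and why fourth powers appear in Theorem~\ref{thm:main}.
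\end{remark}

\section{Frobenius cycles}\label{sec:frob}

We now produce the cycles required in Theorem~\ref{thm:criterion}, with $\cY=\cX^4$.

\subsection{The noncentral case}

\begin{proof}[Proof of Theorem~\ref{thm:main} in case \emph{(b)}]
Let $d=\dim X$. Choose $K$ and an embedding as in Definition~\ref{def:noncentral}, and a smooth projective model $\cX\to S$. Let $g\in G_K$ be an element that does not preserve the filtration.

The K\"unneth formula and Poincar\'e duality give a Galois-equivariant isomorphism
\[
H^{2d}(X^2,\Q_\ell(d))\simeq\bigoplus_r\End H^r(X,\Q_\ell).
\]
It takes the class of the graph $\Gamma_v\in\CH^d(X_v^2)$ of the Frobenius endomorphism to the action of a geometric Frobenius element at the chosen place. By the Chebotarev density theorem, there are distinct $v_i$, and places above them, such that $[\Gamma_{v_i}]$ converges to the class $c$ corresponding to $g$.

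By (F1), $c\notin\Fil_0$. The cycles $z_i=\Gamma_{v_i}\times\Gamma_{v_i}\in\CH^{2d}(X_{v_i}^4)$ have classes converging to $c\otimes c$, which is outside $\Fil_1$ by (F2). Now apply Theorem~\ref{thm:criterion}.
\end{proof}

\subsection{Abelian varieties}
For abelian varieties we can use divisors, and we can include the case of complex multiplication. We identify
\[
\Hom(T_\ell A,T_\ell A^\vee)=H^1(A,\Z_\ell)\otimes H^1(A,\Z_\ell)(1).
\]

\begin{lemma}\label{lem:abelian}
Let $A\ne0$ be an abelian variety over $\ov\Q$. Over any sufficiently large number field $K$ of definition, there are distinct primes $v_i$ of good reduction, places above them, and homomorphisms $f_i\colon A_{v_i}\to A^\vee_{v_i}$ such that the $T_\ell f_i$ converge to an element outside $\Fil_0$.
\end{lemma}

\begin{proof}
Take $K$ so large that all endomorphisms of $A$, a polarization $\lambda$, and the points of $A[3]$ are defined over it.

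\emph{Case 1: $A$ is not of CM type.} We claim that $G_K$ does not preserve the filtration on $V=H^1(A,\Q_\ell)$. Let $E$ be the center of $\End(A)\otimes\Q$. By Faltings \cite{Faltings}, $V$ is semisimple and its commutant is given by $\End(A)\otimes\Q_\ell$. Hence a subspace of $V\otimes C$ stable under both $G_K$ and $\End(A)$ is a sum of eigenspaces of $E$.

If $\Fil_0V$ were such a subspace, no character of $E$ would occur in both $H^1(A,\cO)$ and $H^0(A,\Omega^1)$. The two summands of the complex Hodge decomposition would then be sums of eigenspaces of $E$. The Mumford--Tate group would lie in the torus $E^\times$, and $A$ would be of CM type. This proves the claim.

By duality, some $g\in G_K$ does not preserve the filtration on $V_\ell A$. Let $F_v$ be the Frobenius endomorphism of $A_v$. By the Chebotarev density theorem, we can choose the $v_i$ and the places so that $T_\ell F_{v_i}$ converges to $g$. Put $f_i=\lambda\circ F_{v_i}$. The limit $\lambda\circ g$ is outside $\Fil_0$ by (F1), since $V_\ell\lambda$ is an isomorphism of Galois representations.

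\emph{Case 2: $A$ is of CM type.} Choose a Galois CM field containing the CM fields of the simple factors of $A$. There are infinitely many primes $p\nmid 3\ell$ whose Frobenius in this field is complex conjugation. Let $v$ be a prime of good reduction above such a $p$. By the Shimura--Taniyama formula \cite[Lemme~5]{Tate2}, all slopes of $A_v$ equal $1/2$. So the ratio of any two eigenvalues of $F_v$ is a root of unity.

This ratio is congruent to $1$ modulo $3$, because $F_v$ acts trivially on $A[3]$. It therefore equals $1$. As $F_v$ is semisimple, it acts on $T_\ell A$ by a scalar, and on $T_\ell A^\vee$ by the same scalar. Tate's theorem \cite{Tate1} now shows that $\Hom(A_v,A_v^\vee)$ is dense in $\Hom(T_\ell A,T_\ell A^\vee)$.

The latter lattice is not contained in $\Fil_0$, since $H^0(A,\Omega^1)^{\otimes2}\ne0$. Choose an element outside $\Fil_0$, and approximate it along a sequence of such primes $v$.
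\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in case \emph{(a)}]
Let $\alpha\colon X\to A$ be an Albanese map, so that $A\neq0$. Choose $K$ as in Lemma~\ref{lem:abelian}, large enough that $X$ and $\alpha$ are defined over it. Spread everything out over some $S$, and discard the finitely many $v_i$ not in $S$.

Let $D_i\in\CH^1(X_{v_i}^2)$ be the pull-back of the Poincar\'e bundle along $\alpha\times(f_i\circ\alpha)$. Up to a universal sign, $[D_i]$ is the image of $T_\ell f_i$ under $\alpha^*\otimes\alpha^*$. This map is rationally injective and respects the Hodge--Tate grading. So the $[D_i]$ converge to a class outside $\Fil_0$. By (F2), Theorem~\ref{thm:criterion} applies to $z_i=D_i\times D_i\in\CH^2(X_{v_i}^4)$.
\end{proof}

\subsection{Consequences for cobordism}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The Bass conjecture makes $\CH^{n+1}(\cX^4)/\ell$ finite. So $H^{2n+1}_M(X^4,\Z/\ell(n+1))$ is infinite. By specialization, base change from $\ov\Q$ to $\C$ is injective on this group, so the corresponding group for $Y$ is infinite too.

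Part (3) follows from \eqref{eq:BL} with $n=2$. Part (2) follows because Lawson homology and higher Chow groups agree with finite coefficients \cite[Theorem~9.1]{SV}.

For (1), the groups $H^i_M(Y,\Z/\ell(j))$ agree with \'etale cohomology for $j\ge\dim Y$, and so are finite. Let $j$ be the largest weight in which some $H^i_M(Y,\Z/\ell(j))$ is infinite. By the Hopkins--Morel theorem \cite{Hoyois}, the slice spectral sequence for $\MGL^{*,j}(Y;\Z/\ell)$ starts from the groups
\[
H^{*+2s}_M(Y,\Z/\ell(j+s))\otimes\LL^{-s},\qquad s\ge0.
\]
Only finitely many are nonzero in each total degree, and those with $s>0$ are finite. So the edge map $\MGL^{i,j}(Y;\Z/\ell)\to H^i_M(Y,\Z/\ell(j))$ has finite cokernel, and its source is infinite. Since $\MU^i(Y(\C);\Z/\ell)$ is finite, (1) follows.
\end{proof}

\begin{question}
Is $H^4_{\rm nr}(X^4,\Z/\ell)$ infinite for every curve $X$ of positive genus over $\ov\Q$ and every prime $\ell$?
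\end{question}

By Theorem~\ref{thm:main}, a negative answer for one curve and one prime would disprove the motivic Bass conjecture.

\section{Griffiths groups of cobordism cycles}\label{sec:griff}

Let $X$ be a smooth quasi-projective complex variety of dimension $d$. We grade $\LL$ cohomologically, so that it lies in degrees $\le0$. Let
\[
\theta\colon\Omega^*_\alg(X)\to\MU^{2*}(X(\C))
\]
be the map of \cite[Proposition~9.1]{KP}. Write $G=\Griff^*_\Omega(X)$ for its kernel and $J$ for its image. We use the isomorphism $\Omega^*_\alg(X)\otimes_\LL\Z\simeq\CH^*_\alg(X)$ of \cite[Theorem~8.1]{KP}.

We also use the graded Nakayama lemma. If $M$ is a graded $\LL$-module that vanishes in large degrees, then any set of homogeneous elements generating $M\otimes_\LL\Z$ generates $M$. Indeed, the quotient $N$ of $M$ by these elements satisfies $N=\LL^{<0}N$, so it cannot have a highest nonzero degree.

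\begin{lemma}\label{lem:coherent}
The groups $J\otimes_\LL\Z$ and $\Tor_1^\LL(J,\Z)$ are finitely generated.
\end{lemma}

\begin{proof}
By the Nakayama lemma, $\Omega^*_\alg(X)$ is generated in degrees $0,\dots,d$, and hence so is $J$. The space $X(\C)$ has the homotopy type of a finite complex. So each $\MU^{2i}(X(\C))$ is a finitely generated group, and the same holds for its subgroup $J^i$. Thus $J$ is a finitely generated $\LL$-module.

The ring $\LL$ is coherent, and the complex cobordism of a finite complex is a coherent $\LL$-module \cite[\S1]{CS}. Its finitely generated submodule $J$ is therefore coherent. It has a resolution by finitely generated free modules, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:rational}
The map $G\otimes_\LL\Q\to\Griff^*(X)\otimes\Q$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $\mathbf b=(b_1,b_2,\dots)$ be variables, and let $c_{\mathbf b}$ be the multiplicative characteristic class with $c_{\mathbf b}(L)=1+\sum_i b_ic_1(L)^i$ for a line bundle $L$. The rule
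\[
[f\colon W\to X]\longmapsto f_*c_{\mathbf b}(f^*T_X-T_W)
\]
gives an isomorphism $\Omega^*(X)_\Q\simeq\CH^*(X)_\Q[\mathbf b]$, by \cite[Theorems~4.1.28 and 4.5.1]{LM}. It commutes with pull-backs, and for a point it is an isomorphism of augmented rings $\LL_\Q\simeq\Q[\mathbf b]$. By the exact sequence of \cite[Theorem~6.4]{KP}, it descends to
\[
\Omega^*_\alg(X)_\Q\simeq\CH^*_\alg(X)_\Q[\mathbf b].
\]
In topology the same rule gives the Boardman isomorphism
\[
\MU^{2*}(X(\C))_\Q\simeq H^{2*}(X(\C),\Q)[\mathbf b].
\]
Under these identifications, $\theta_\Q$ applies the ordinary cycle map to each coefficient. Hence $G_\Q\simeq\Griff^*(X)_\Q[\mathbf b]$. Setting $\mathbf b=0$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:griff}]
Tensoring $0\to G\to\Omega^*_\alg(X)\to J\to0$ with $\Z$ gives an exact sequence
\[
\Tor_1^\LL(J,\Z)\to G\otimes_\LL\Z\xrightarrow{\,\rho\,}\CH^*_\alg(X)\to J\otimes_\LL\Z\to0.
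\]
The image of $\rho$ lies in $\Griff^*(X)$, since the cycle class in singular cohomology factors through complex cobordism. By Lemma~\ref{lem:coherent}, both $\ker\rho$ and $\Griff^*(X)/{\rm im}\,\rho$ are finitely generated. By Lemma~\ref{lem:rational}, both are torsion. This proves (1).

Part (2) follows from (1) and the Nakayama lemma, since $G$ vanishes in degrees greater than $d$. Part (3) follows from (2) and \cite{Clemens}.
\end{proof}

\begin{remark}
The cokernel in Theorem~\ref{thm:griff}(1) can be nonzero. Totaro \cite{Totaro1} constructed homologically trivial cycles with nonzero class in $\MU^{2*}(X(\C))\otimes_\LL\Z$, and these do not come from $G$. The theorem shows that the failure to lift to $G$ is always measured by a finite group.
\end{remark}

\end{document}
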